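# The Bethe ansatz for sticky Brownian motions: a short proof through the distribution function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brockington and Warren found the transition density of ordered uniform sticky Brownian motions, with respect to a measure that charges every face of the Weyl chamber. We give a short proof of their formula. We first compute the symmetrised distribution function as a contour integral, whose initial value is found by taking residues at the origin. We then differentiate it once in each variable. The reference measure, with all its weights, arises from the jumps in this differentiation.

## 1. Introduction

### 1.1 The theorem

Fix $n\ge1$ and $\theta>0$. Let $W=\{x\in\mathbb R^n:x_1\ge\dots\ge x_n\}$, and let $x^\downarrow\in W$ be the decreasing rearrangement of $x\in\mathbb R^n$. A *cluster* of $x$ is a maximal set of indices on which $x$ is constant.

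The Howitt–Warren rates [HW] for zero drift and characteristic measure $\frac\theta2\mathbf 1_{[0,1]}\,dq$ are
$$\theta(k,l)=\frac\theta2\,\frac{(k-1)!\,(l-1)!}{(k+l-1)!},\qquad k,l\ge1 .$$
They are extended by $\theta(1,0)=\theta(0,1)=0$ and $\theta(k,l)=\theta(k+1,l)+\theta(k,l+1)$. In all cases $\theta(k,l)=\theta(l,k)$.

For a continuous $g:\mathbb R^n\to\mathbb R$ that is linear on each permuted copy of $W$, put
$$\mathcal Gg(x)=\sum_{(I,J)}\theta(|I|,|J|)\,\nabla_{\mathbf 1_I-\mathbf 1_J}\,g(x).$$
Here $\nabla_v$ is the one-sided derivative in direction $v$. The sum is over pairs of disjoint, possibly empty, sets whose union is a cluster of $x$.

Throughout, $X$ is a solution of the Howitt–Warren martingale problem with $X_0=x\in W$. That is, $X$ is a continuous square-integrable semimartingale in $\mathbb R^n$ such that
$$d\langle X^i,X^j\rangle_t=\mathbf 1\{X^i_t=X^j_t\}\,dt,$$
and $g(X_t)-\int_0^t\mathcal Gg(X_s)\,ds$ is a martingale for every $g$ as above. By the symmetry of the rates, $\mathcal G$ annihilates the coordinate functions, so each $X^i$ is a Brownian motion. Let $Y_t=X_t^\downarrow$.

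For positive integers with $n_1+\dots+n_l=n$, let $\lambda_{n_1,\dots,n_l}$ be the image of Lebesgue measure on $\{z_1>\dots>z_l\}$ under the map into $W$ that repeats each $z_i$ exactly $n_i$ times. Define
$$m=\sum_{l=1}^n\ \sum_{n_1+\dots+n_l=n}\frac{\theta^{\,l-n}}{n_1\cdots n_l}\,\lambda_{n_1,\dots,n_l}.$$
Writing $k_\sigma=(k_{\sigma(1)},\dots,k_{\sigma(n)})$, define
$$u_t(x,y)=\int_{\mathbb R^n}e^{-t|k|^2/2}\sum_{\sigma\in\mathfrak S_n}e^{\mathrm ik_\sigma\cdot(x-y_\sigma)}\prod_{\substack{\alpha<\beta\\ \sigma(\beta)<\sigma(\alpha)}}\frac{\mathrm i\theta(k_{\sigma(\alpha)}-k_{\sigma(\beta)})+k_{\sigma(\alpha)}k_{\sigma(\beta)}}{\mathrm i\theta(k_{\sigma(\alpha)}-k_{\sigma(\beta)})-k_{\sigma(\alpha)}k_{\sigma(\beta)}}\ \frac{dk}{(2\pi)^n}.$$

**Theorem A** (Brockington–Warren [BW]). *For every $x\in W$ and $t>0$, the law of $Y_t$ is $u_t(x,y)\,m(dy)$. Thus*
$$\mathbb E_x f(Y_t)=\int_W u_t(x,y)f(y)\,m(dy)$$
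*for every bounded Borel function $f$, and in particular for every bounded Lipschitz function.*

### 1.2 Previous work

The only earlier proof I know is that of [BW]; see also the thesis [B]. With section numbers from the 2021 arXiv version, it has four parts.

1. It computes the generator of $Y$ (§3.1).
2. It verifies the many-particle boundary conditions through identities for alternating polynomials (§§3.2, 4.2).
3. It proves $\int u_t\,dm=1$ by integration by parts over all faces of $W$ and a large-time limit (§§3.3, 4.3).
4. It proves that $u_t\,dm$ is an approximate identity. This is the longest part. On each face it needs a symmetrisation identity and Gaussian bounds with essentially the sharp power of $t$ (§4.3).

Independently, Barraquand and Rychnovsky [BR] obtained a nested contour formula for the law of the extreme particle, as a limit of formulas for the beta random walk [BaC]. Related multipoint moment formulas are known for the beta polymer [BK].

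### 1.3 What is new

Put
$$D(p,q)=pq+\theta(p-q),\qquad S(p,q)=-\frac{D(q,p)}{D(p,q)}=1-\frac{2pq}{D(p,q)} .$$
Let $\operatorname{Inv}\tau=\{(a,b):a<b,\ \tau(a)>\tau(b)\}$. The Bethe function is
$$\psi_p(x)=\sum_{\tau\in\mathfrak S_n}e^{-\sum_jp_jx_{\tau(j)}}\prod_{(a,b)\in\operatorname{Inv}\tau}S(p_a,p_b).$$
Let $c_j=\theta/(2(n+1-j))$. For $x,y\in\mathbb R^n$ and $t>0$ define
$$F_t(x,y)=\int\psi_p(x)\prod_{j=1}^ne^{tp_j^2/2+p_jy_j}\frac{dp_j}{2\pi\mathrm i\,p_j},\tag{1}$$
where $p_j$ runs upwards along $\operatorname{Re}p_j=c_j$. Finally, let
$$H(x,y)=\sum_{\tau\in\mathfrak S_n}\prod_{j=1}^n\mathbf 1\{x_{\tau(j)}<y_j\}.$$

**Theorem B.** *For all $x,y\in W$ and $t>0$, we have $\mathbb E_xH(Y_t,y)=F_t(x,y)$.*

We prove Theorem B directly and deduce Theorem A by an elementary differentiation lemma (Lemma 2). Part 1 above is kept in shortened form. Part 2 is replaced by the single identity (2).

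Parts 3 and 4 are not needed, because we never estimate the density. The small-time limit of $F$ is found one permutation at a time, with no distinction between faces, and a crude error bound suffices. To my knowledge Theorem B for general $y$, Lemma 2, and this route to Theorem A are new.

Several ideas are borrowed:

- The nested vertical lines come from [BR], whose result corresponds to $y_1=\dots=y_n$.
- Checking a boundary condition by cancelling a pole is the argument of [BoC, §6.2].
- Using inversions to decide which contour may move follows [TW].
- The reduction of many-body conditions to two-body conditions has lattice precedents in [P, BaC].
- The measure $M_n$ below is the Blackwell–MacQueen urn measure [BM], used for sticky flows in [LR].

No result of these papers is assumed. We use only Cauchy's theorem and textbook stochastic calculus [RY]. We do not use uniqueness for the martingale problem, the Markov property or the Feller property.

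## 2. Two consequences of the two-body condition

For $a<b$ let
$$C_{ab}=(b-a)\,\partial_a\partial_b+\theta(\partial_a-\partial_b).$$
Call a smooth function $f:\mathbb R^n\to\mathbb C$ *admissible* if, for each $a<n$,
$$C_{a,a+1}f=0\quad\text{on the hyperplane }\{x_a=x_{a+1}\}.$$

**Lemma 1.** *If $f$ is admissible, then $f(Y_t)-\frac12\int_0^t\Delta f(Y_s)\,ds$ is a local martingale.*

*Proof.* **Many-body conditions.** For $a<j<b$, expanding the right side shows that
$$\theta\,C_{ab}=\big(\theta+(b-j)\partial_b\big)C_{aj}+\big(\theta-(j-a)\partial_a\big)C_{jb}.\tag{2}$$
The derivative $\partial_b$ is tangent to $\{x_a=\dots=x_j\}$, and $\partial_a$ is tangent to $\{x_j=\dots=x_b\}$. Induction on $b-a$ therefore gives
$$C_{ab}f=0\quad\text{on }\{x_a=\dots=x_b\}.\tag{3}$$

**Drift of $Y$.** Apply the martingale problem to $g(x)=x_a^\downarrow$. Suppose that $a$ is the $i$-th index of a cluster of $x^\downarrow$ of size $r$. Moving $k$ of these $r$ coordinates up and the others down moves $x_a^\downarrow$ up if $k\ge i$, and down otherwise.

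The terms $k=0$ and $k=r$ of $\mathcal Gg$ cancel. For the others, $\binom rk\theta(k,r-k)=\frac\theta2\big(\frac1k+\frac1{r-k}\big)$. Hence
$$\mathcal Gg(x)=\frac\theta2\Big(\sum_{k=i}^{r-1}-\sum_{k=1}^{i-1}\Big)\Big(\frac1k+\frac1{r-k}\Big)=\theta\Big(\sum_{k=1}^{r-i}\frac1k-\sum_{k=1}^{i-1}\frac1k\Big).$$
In other words, $Y^a$ is a semimartingale with drift
$$\theta\sum_{b\ne a}\frac{\mathbf 1\{Y^a=Y^b\}}{b-a}.$$

**Covariation of $Y$.** For continuous semimartingales $Z,Z'$, the occupation times formula gives $\mathbf 1\{Z=0\}\,d\langle Z\rangle=0$. The Kunita–Watanabe inequality then gives $\mathbf 1\{Z=0\}\,d\langle Z,Z'\rangle=0$. So, on the set of times at which $Y^a=X^i$ and $Y^b=X^j$,
$$d\langle Y^a,Y^b\rangle=d\langle X^i,X^j\rangle=\mathbf 1\{Y^a=Y^b\}\,dt.$$
As $i$ and $j$ vary, these sets cover all times.

By Itô's formula, the drift of $f(Y)$ is
$$\frac12\Delta f(Y)+\sum_{a<b}\frac{\mathbf 1\{Y^a=Y^b\}}{b-a}\,C_{ab}f(Y).$$
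Since $Y\in W$, the sum vanishes by (3). ∎

The next lemma explains the measure $m$.

**Lemma 2.** *Let $Z$ be a random point of $W$. Suppose that $f$ is admissible and $f(y)=\mathbb EH(Z,y)$ for all $y\in W$. Then the law of $Z$ is $(\partial_1\cdots\partial_nf)\,dm$.*

*Proof.* **A product form for $m$.** Define a measure on $\mathbb R^k$, integrating the last variable first, by
$$M_k(dy)=\prod_{j=1}^k\Big(dy_j+\frac1\theta\sum_{i<j}\delta_{y_i}(dy_j)\Big).$$
When the product is expanded, each index either opens a new block or joins an existing block of size $s$ with weight $s/\theta$. So $M_k$ is a sum over set partitions of $\{1,\dots,k\}$. A partition with block sizes $n_1,\dots,n_l$ contributes $\theta^{l-k}\prod_i(n_i-1)!$ times Lebesgue measure in the $l$ block values. In particular, $M_k$ does not charge any hyperplane $\{y_i=\text{const}\}$.

Take $k=n$ and split each term according to the order of the block values. There are $n!/\prod_in_i!$ ordered set partitions with block sizes $(n_1,\dots,n_l)$. Hence
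$$\text{the image of }M_n\text{ under }y\mapsto y^\downarrow\text{ is }n!\,m.\tag{4}$$

**One differentiation.** Sort the coordinates of $y\in\mathbb R^n$ in decreasing order, breaking ties by index. Let $R_k(y)$ be the set of positions taken by $y_1,\dots,y_k$. With $\partial_R=\prod_{a\in R}\partial_a$, put
$$g_k(y)=(\partial_{R_k(y)}f)(y^\downarrow),\qquad0\le k\le n.$$
These functions are Borel and locally bounded.

Fix bounded intervals $B_j=[l_j,h_j)$, and write $T_jg=g|_{y_j=h_j}-g|_{y_j=l_j}$. We claim that
$$T_kg_{k-1}=\int_{B_k}g_k(y)\Big(dy_k+\frac1\theta\sum_{i<k}\delta_{y_i}(dy_k)\Big),\tag{5}$$
provided that none of $y_1,\dots,y_{k-1}$ equals any of $l_k,h_k,y_{k+1},\dots,y_n$.

To see this, regard $g_{k-1}$ as a function of $y_k$. Away from the other coordinates it is smooth, with derivative $g_k$. It is continuous at every value other than $y_1,\dots,y_{k-1}$, because $R_{k-1}$ is locally constant there.

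Now let $y_k$ take a value shared by exactly $r\ge1$ of $y_1,\dots,y_{k-1}$. These $r+1$ coordinates occupy consecutive positions $a,\dots,a+r$, all in $R=R_k(y)$. As $y_k$ increases through this value, $R_{k-1}$ changes from $R\setminus\{a+r\}$ to $R\setminus\{a\}$. With all derivatives evaluated at $y^\downarrow$, the jump of $g_{k-1}$ is therefore
$$\partial_{R\setminus\{a\}}f-\partial_{R\setminus\{a+r\}}f=\sum_{b=a}^{a+r-1}\partial_{R\setminus\{b,b+1\}}(\partial_{b+1}-\partial_b)f=\frac r\theta\,\partial_Rf=\frac r\theta\,g_k(y).$$
The first equality is a telescoping sum. The second is admissibility, differentiated along the hyperplane $\{x_b=x_{b+1}\}$. The fundamental theorem of calculus now gives (5).

**Iteration.** For fixed $y_{k+1},\dots,y_n$, the proviso in (5) holds $M_{k-1}$-almost everywhere. By induction on $k$, for all $y_{k+1},\dots,y_n$,
$$T_k\cdots T_1g_0=\int_{B_1\times\dots\times B_k}g_k\,dM_k.\tag{6}$$

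Let $\mu$ be the sum over $\tau\in\mathfrak S_n$ of the laws of $(Z_{\tau(1)},\dots,Z_{\tau(n)})$. Since $H$ is symmetric in $y$, for every $y\in\mathbb R^n$ we have
$$g_0(y)=\mathbb EH(Z,y)=\mu\Big(\prod_j(-\infty,y_j)\Big).$$
So (6) with $k=n$ says that $\mu$ and $g_n\,dM_n$ agree on boxes, and hence on bounded Borel sets. It follows that $g_n\ge0$ holds $M_n$-almost everywhere and that
$$\mu(dy)=(\partial_1\cdots\partial_nf)(y^\downarrow)\,M_n(dy).$$
The image of $\mu$ under sorting is $n!$ times the law of $Z$, so (4) completes the proof. ∎

## 3. The contour integral

For $c,c'>0$, write $c\prec c'$ if $\theta/c-\theta/c'\ge2$. Our contours satisfy $\rho c_a\prec\rho c_b$ whenever $a<b$ and $0<\rho\le1$.

**Lemma 3.** *If $c\prec c'$, $\operatorname{Re}p\le c$ and $\operatorname{Re}q\ge c'$, then*
$$D(p,q)\ne0,\qquad|D(p,q)|\ge|pq|,\qquad|S(p,q)|\le3,\qquad S(0,q)=1.$$

*Proof.* The case $p=0$ is immediate, so let $p\ne0$. Put $r=\theta/(2c)$ and $r'=\theta/(2c')$, so that $r-r'\ge1$. The hypotheses on $p$ and $q$ are equivalent to $|\theta/p-r|\ge r$ and $|\theta/q-r'|\le r'$. The latter implies $|\theta/q+1-r|\le r-1$. Hence
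$$\Big|\frac{D(p,q)}{pq}\Big|=\Big|\frac\theta q+1-\frac\theta p\Big|\ge1,$$
and $|S|=|1-2pq/D|\le3$. ∎

In particular, (1) converges absolutely and may be differentiated under the integral sign. Every contour shift below crosses a vertical strip of finite width in which the integrand has Gaussian decay, so there is no contribution from infinity.

Clearing denominators and putting $\sigma=\tau^{-1}$, we can write
$$\psi_p(x)=\frac{A_p(x)}{\prod_{a<b}D(p_a,p_b)},\qquad A_p(x)=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,e^{-p_\sigma\cdot x}\prod_{\alpha<\beta}D(p_{\sigma(\alpha)},p_{\sigma(\beta)}).\tag{7}$$
As a function of $p$, $A_p(x)$ is entire and antisymmetric, and it grows at most polynomially in vertical strips.

**Lemma 4.** *For $t,\varepsilon>0$ and $y\in\mathbb R^n$, we have $\mathbb E_xF_\varepsilon(Y_t,y)=F_{t+\varepsilon}(x,y)$.*

*Proof.* The operator $C_{a,a+1}$ multiplies the $\sigma$-term of $A_p$ by $D(p_{\sigma(a+1)},p_{\sigma(a)})$. The resulting product of $D$'s is unchanged when $\sigma(a)$ and $\sigma(a+1)$ are exchanged. On $\{x_a=x_{a+1}\}$ the exponential is also unchanged, so the terms cancel in pairs. Thus $\psi_p$ is admissible for every $p$ on the contours.

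Also $\Delta\psi_p=(\sum_jp_j^2)\psi_p$. By Lemma 1, $e^{-t\sum_jp_j^2/2}\psi_p(Y_t)$ is a local martingale. By Lemma 3, $|\psi_p(z)|\le Ke^{K|z|}$, with $K$ independent of $p$ on the contours.

Each $X^i$ is a Brownian motion, so $\sup_{s\le t}|Y_s|$ has all exponential moments. The local martingale is therefore a martingale, and
$$\mathbb E_x\psi_p(Y_t)=e^{t\sum_jp_j^2/2}\,\psi_p(x).$$
The same bound justifies Fubini's theorem in (1), which gives the claim. ∎

**Lemma 5.** *The function $y\mapsto F_t(x,y)$ is admissible, and $\partial_{y_1}\cdots\partial_{y_n}F_t(x,y)=u_t(x,y)$.*

*Proof.* Applying $C_{a,a+1}$ in $y$ multiplies the integrand of (1) by $D(p_a,p_{a+1})$, which cancels that factor in the denominator of (7). The remaining denominator is symmetric in $p_a,p_{a+1}$. By Lemma 3 it stays bounded away from zero as $\operatorname{Re}p_{a+1}$ decreases from $c_{a+1}$ to $c_a$.

We may therefore put $p_a$ and $p_{a+1}$ on the same line. When $y_a=y_{a+1}$, the integrand is antisymmetric in these two variables, so the integral vanishes. This proves admissibility.

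Applying $\partial_{y_1}\cdots\partial_{y_n}$ to (1) removes the factors $1/p_j$. For $0<\rho<1$, move the lines from $c_j$ to $\rho c_j$ in the order $j=1,\dots,n$. While $p_j$ moves, Lemma 3 applies with $\rho c_a\prec\rho c_j$ for $a<j$, and with $c_j\prec c_b$ for $b>j$. So no pole is crossed.

Let $\rho\downarrow0$. Since $|S|\le3$, dominated convergence gives the integral over $p=-\mathrm ik$ with $k\in\mathbb R^n$. There, outside a null set,
$$S(p_a,p_b)=\frac{\mathrm i\theta(k_b-k_a)+k_ak_b}{\mathrm i\theta(k_b-k_a)-k_ak_b},\qquad\sum_jp_j(y_j-x_{\tau(j)})=\mathrm ik_\sigma\cdot(x-y_\sigma),$$
where $\sigma=\tau^{-1}$. The inversions of $\tau$ are the pairs $(a,b)=(\sigma(\beta),\sigma(\alpha))$ with $\alpha<\beta$ and $\sigma(\beta)<\sigma(\alpha)$. The integral is thus $u_t(x,y)$. ∎

**Lemma 6.** *There is a constant $K=K(n,\theta)$ such that, for all $z,y\in W$ and $0<\varepsilon\le\min(\frac12,c_n^{-2})$,*
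$$|F_\varepsilon(z,y)-H(z,y)|\le Ke^{K(|z|+|y|)}\,|\log\varepsilon|^n\sum_{i,j}e^{-|y_j-z_i|/\sqrt\varepsilon}.\tag{8}$$

*Proof.* Call a quantity *negligible* if it obeys a bound of the form on the right of (8). Fix $\tau$ and put $w_j=y_j-z_{\tau(j)}$. It suffices to show that
$$I=\int\prod_{(a,b)\in\operatorname{Inv}\tau}S(p_a,p_b)\prod_je^{\varepsilon p_j^2/2+p_jw_j}\frac{dp_j}{2\pi\mathrm i\,p_j}$$
differs negligibly from $\prod_j\mathbf 1\{w_j>0\}$. Since $y,z\in W$,
$$w_a\ge w_b\quad\text{for every }(a,b)\in\operatorname{Inv}\tau.\tag{9}$$

For real $c$ and $w$ with $c_1\le|c|\le\varepsilon^{-1/2}$,
$$\int_{\operatorname{Re}p=c}\big|e^{\varepsilon p^2/2+pw}\big|\frac{|dp|}{|p|}\le e^{1/2+cw}\int_{\mathbb R}\frac{e^{-\varepsilon k^2/2}}{\sqrt{c_1^2+k^2}}\,dk\le K|\log\varepsilon|\,e^{cw}.$$
Consequently, an integral of the form $I$, in $n$ or fewer variables, is negligible once one line has been moved to $\operatorname{Re}p_j=\pm\varepsilon^{-1/2}$ with $\pm w_j\le0$, provided that the bounds $|S|\le3$ still hold.

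*Case 1: some $w_j\le0$.* Take the largest such $j$. By (9) there is no inversion $(j,b)$, so $p_j$ occurs in the $S$-factors only as a second argument. By Lemma 3 we can move its line right to $\operatorname{Re}p_j=\varepsilon^{-1/2}$, crossing no pole and keeping $|S|\le3$. Hence $I$ is negligible.

*Case 2: all $w_j>0$.* The variable $p_1$ occurs in the $S$-factors only as a first argument. By Lemma 3 we can move its line left to $\operatorname{Re}p_1=-\varepsilon^{-1/2}$, keeping $|S|\le3$ and crossing only the simple pole at $p_1=0$. The shifted integral is negligible.

Since $S(0,q)=1$, the residue is the same integral with $p_1$ and all factors containing it deleted. Repeat with $p_2,\dots,p_n$ in turn. The last residue is $1$, so $I-1$ is negligible. ∎

## 4. Proofs of the theorems

**Proof of Theorem B.** Fix $x,y\in W$ and $t>0$. By Lemma 4,
$$F_{t+\varepsilon}(x,y)-\mathbb E_xH(Y_t,y)=\mathbb E_x\big[F_\varepsilon(Y_t,y)-H(Y_t,y)\big].\tag{10}$$
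The right side of (8) is symmetric in the coordinates of $z$, so it takes the same value at $Y_t$ as at $X_t$. Each $X_t^i$ is Gaussian with variance $t$. Hence $\mathbb E_xe^{2K|X_t|}<\infty$ and
$$\mathbb E_x\,e^{-2|y_j-X_t^i|/\sqrt\varepsilon}\le\sqrt{\frac{\varepsilon}{2\pi t}}.$$
By Lemma 6 and the Cauchy–Schwarz inequality, (10) is $O(\varepsilon^{1/4}|\log\varepsilon|^n)$. Since $F_t(x,y)$ is continuous in $t>0$, letting $\varepsilon\downarrow0$ proves the theorem. ∎

**Proof of Theorem A.** By Lemma 5, the function $f=F_t(x,\cdot)$ is admissible and $\partial_1\cdots\partial_nf=u_t(x,\cdot)$. By Theorem B, $f(y)=\mathbb E_xH(Y_t,y)$ for all $y\in W$. Lemma 2, applied to $Z=Y_t$, shows that the law of $Y_t$ is $u_t(x,y)\,m(dy)$. ∎
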